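\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{conj}[thr]{Conjecture}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thr]{Remark}
\newcommand{\schi}{\chi_{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Strong coloring with $(2+o(1))\Delta$ colors\\ for graphs of subexponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Haxell says that if a graph of maximum degree $\Delta$ is partitioned into parts of size $2\Delta$, then some independent set meets every part. Can the whole graph be split into such independent transversals? The strong coloring conjecture says that it can. The best general result needs parts of size $(11/4+o(1))\Delta$, and the optimal constant $2$ has been reached only for graphs whose order is linear in $\Delta$.

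We prove the conjecture asymptotically for all graphs with at most $\exp(o(\Delta/\log^4\Delta))$ vertices. More precisely, the strong chromatic number of an $n$-vertex graph is at most $2\Delta+O(\Delta^{10/11}(\log\Delta)^{4/11}(\log n)^{1/11})$. The proof rounds fractional packings one color at a time, and uses a new fractional packing lemma in which a few vertices may have twice the usual degree. The exact conjecture, and its asymptotic form for larger graphs, remain open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a partition of the vertices of a graph $G$, an \emph{independent transversal} is an independent set with exactly one vertex in each part. Add isolated vertices to $G$ until its order is the next multiple of $k$. We call $G$ \emph{strongly $k$-colorable} if, for every partition of the resulting graph into parts of size $k$, there are $k$ disjoint independent transversals. Equivalently, there is a proper $k$-coloring that uses every color on every part. The least such $k$ is the \emph{strong chromatic number} $\schi(G)$, introduced by Alon~\cite{Alon88} and Fellows~\cite{Fellows}.

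If the two sides of $K_{\Delta,\Delta}$ are placed in different parts, all $2\Delta$ vertices need different colors. This example is believed to be the worst one; see~\cite{ABZ}.

\begin{conj}[Strong coloring conjecture]\label{conj:main}
Every graph $G$ of maximum degree $\Delta\ge1$ satisfies $\schi(G)\le2\Delta$.
\end{conj}

Parts of size $2\Delta$ do guarantee one independent transversal~\cite{Haxell01}. By a theorem of Aharoni, Berger and Ziv~\cite{ABZ}, they even guarantee a random independent transversal that contains every vertex with the same probability. Disjoint transversals are much harder to find. Alon~\cite{Alon92} proved that $\schi(G)=O(\Delta)$, and the next theorem collects the later progress.

\begin{thr}\label{thm:known}
Let $G$ have $n$ vertices and maximum degree $\Delta\ge1$. Then
\begin{itemize}\itemsep0em
\item $\schi(G)\le3\Delta-1$ (\cite{Haxell04}),
\item $\schi(G)\le(11/4+o(1))\Delta$ as $\Delta\to\infty$ (\cite{Haxell08}),
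\item $\schi(G)\le2\Delta$ if $\Delta\ge n/6$ (\cite{AM,JJM}),
\item $\schi(G)\le(2+o(1))\Delta$ if $\Delta\ge cn$ for a fixed $c>0$ and $n\to\infty$ (\cite{LS}).
\end{itemize}
\end{thr}

The last two items concern a bounded number of parts. Smaller parts suffice when every vertex has few neighbors in each single part; see Loh and Sudakov~\cite{LohSudakov} for one transversal, and Zhang~\cite{Zhang} for recent results on full packings. Without such a restriction, we know of no bound below $(11/4+o(1))\Delta$ once the number of parts is allowed to grow freely, even if $n\le\Delta^2$.

We obtain the optimal constant for a number of parts that is almost exponential in $\Delta$.

\begin{thr}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eps\le1$, and let $G$ be a graph of maximum degree at most $\Delta$ whose vertices are partitioned into $m$ parts of size $k\ge2$. If
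\[
k\ge(2+\eps)\Delta\qquad\text{and}\qquad k\ge C\eps^{-11}(\log k)^4\log(mk),
\]
then $G$ has $k$ disjoint independent transversals.
\end{thr}

\begin{cor}\label{cor:main}
Every graph $G$ with $n$ vertices and maximum degree $\Delta\ge2$ satisfies
\[
\schi(G)\le2\Delta+O\bigl(\Delta^{10/11}(\log\Delta)^{4/11}(\log n)^{1/11}\bigr).
\]
In particular, $\schi(G)\le(2+o(1))\Delta$ whenever $\log n=o(\Delta/\log^4\Delta)$.
\end{cor}

Thus Conjecture~\ref{conj:main} holds asymptotically as soon as $\Delta\ge(\log n)^{1+\eta}$ for a fixed $\eta>0$. The corollary also strengthens the theorem of Lo and Sanhueza-Matamala~\cite{LS} in its own range, where it gives a power saving in the error term. Table~\ref{table} compares the bounds. We stress that we do not prove Conjecture~\ref{conj:main} itself: our bound has an error term, and it gives nothing new when $n$ is exponential in $\Delta$.

\begin{table}[ht]
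\centering
\begin{tabular}{|l|c|c|}
\hline
range of $n$ & previous bound on $\schi$ & this paper\\
\hline
$n=O(\Delta)$ & $(2+o(1))\Delta$ & $2\Delta+\Delta^{10/11+o(1)}$\\
$n\le\Delta^{O(1)}$ & $(11/4+o(1))\Delta$ & $2\Delta+\Delta^{10/11+o(1)}$\\
$n\le\exp(o(\Delta/\log^4\Delta))$ & $(11/4+o(1))\Delta$ & $(2+o(1))\Delta$\\
unrestricted & $(11/4+o(1))\Delta$ & no improvement\\
\hline
\end{tabular}
\caption{Upper bounds on the strong chromatic number as $\Delta\to\infty$.}\label{table}
\end{table}

\subsection{Methods and Outline}

We use \emph{fractional packings}, as do Cambie, Cames van Batenburg and Zhu~\cite{CCZ}. These are random independent transversals in which each vertex appears with exactly a prescribed probability. In~\cite[Section~7]{CCZ} it is shown that this exactness survives when lists are shrunk at random, so that it can be carried through an induction. That induction runs over the vertices of a graph to be list-colored. Ours runs over the colors. If we repeatedly remove a random transversal with exactly uniform marginals, then the ratio of each degree to the part size is a martingale. Averaging over random sublists, which also appears in~\cite[Lemma~7.1]{CCZ}, keeps the marginals exact while making the steps of this martingale small.

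This process cannot color the last few vertices. For those we set aside a small set of \emph{hubs}, and give each hub a \emph{pool} of vertices in its own part. We insist that the color of a pool vertex is also admissible at its hub. An uncolored hub can then take over the color of any vertex of its pool, so a new color class can be chosen freely inside the pools. The exchange of colors comes from Haxell~\cite{Haxell04}. Her argument must discard up to $\Delta$ vertices per part where the exchange is not possible, which is why it needs about $3\Delta$ colors. Preparing the exchanges in advance avoids this loss.

The price is that a pool vertex now carries two neighborhoods. Our main tool, Lemma~\ref{lem:special}, shows that a small proportion of such vertices does no harm. It extends the fractional theorem of~\cite{ABZ}, and its proof adapts the weight reduction of Graf, Harris and Haxell~\cite{GHH}. The overall plan is an instance of the absorbing method~\cite{RRS}, with a cover-down step as in iterative absorption~\cite{GKLO}. Fractional packings and absorption were also combined in~\cite{LS}, for a bounded number of parts.

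Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:technical} contains the lemmas on fractional packing. We choose the hubs in Section~\ref{sec:hubs}, color all other vertices in Section~\ref{sec:cover}, and finish the proof in Section~\ref{sec:absorb}. Section~\ref{sec:conc} discusses what remains open.

\section{Notation and definitions}\label{sec:notation}

A \emph{partitioned graph} is a graph with a partition $V_1,\dots,V_m$ of its vertex set $V$ into independent sets. Edges inside a part do not affect transversals, so we may always delete them. A \emph{partial transversal} has at most one vertex in each part. We write $N(v)$ for the neighborhood of $v$, and $N(Y)=\bigcup_{y\in Y}N(y)$. For functions $x,w$ on $V$ and $S\subseteq V$, put $x(S)=\sum_{v\in S}x(v)$ and $\langle w,x\rangle=\sum_vw(v)x(v)$. Logarithms are natural unless a base is shown.

A \emph{weighting} is a nonnegative function $x$ on $V$ with $x(V_i)=1$ for all $i$. A \emph{fractional packing with marginals $x$} is a random independent transversal $I$ with $\Pr(v\in I)=x(v)$ for every $v$.

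We need three standard probabilistic facts. The first is the symmetric Lov\'asz Local Lemma~\cite{EL} in the form that we use.

\begin{lem}\label{lem:LLL}
Let $k\ge3$, and make an independent random choice for each part. Consider events of probability at most $k^{-8}$, each determined by the choices for at most $k$ parts, such that each part is involved in at most $k^6$ events. Then with positive probability none of them occurs.
\end{lem}

\begin{lem}\label{lem:sampling}
Let $W_1,\dots,W_m$ be disjoint sets of size $Q$. Independently choose a uniformly random $j$-element subset of each, and let $R$ be the union. If $|S|\le\alpha Q$, where $0\le\alpha\le1$, then for all $\theta,\delta\in(0,1]$,
\[
\E\,e^{\theta|S\cap R|}\le e^{(\theta+\theta^2)\alpha j}
\qquad\text{and}\qquad
\Pr\bigl(|S\cap R|\ge(\alpha+\delta)j\bigr)\le e^{-\delta^2j/4}.
\]
\end{lem}
\begin{proof}
By Hoeffding's comparison with sampling with replacement~\cite[Theorem~4]{Hoeffding}, the expectation is at most $\prod_i\bigl(1+(e^\theta-1)|S\cap W_i|/Q\bigr)^j$. Now use $e^\theta-1\le\theta+\theta^2$. The second bound is Markov's inequality with $\theta=\delta/2$.
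\end{proof}

\begin{lem}[Freedman~\cite{Freedman}]\label{lem:freedman}
Let $(X_t)$ be a martingale whose increments have absolute value at most $b$, and whose conditional variances always sum to at most $\sigma^2$. Then for $\delta>0$,
\[
\Pr\bigl(X_t\ge X_0+\delta\text{ for some }t\bigr)\le\exp\Bigl(-\frac{\delta^2}{2\sigma^2+2b\delta}\Bigr).
\]
\end{lem}

From now on $\eps,\Delta,m,k$ are as in Theorem~\ref{thm:main}. Put $n_0=mk$ and
\begin{gather*}
\delta=\frac1{\lceil36/\eps\rceil},\qquad a=\frac12-6\delta,\qquad\theta=\frac\delta2,\qquad g=\lceil100\,\delta^{-2}\log k\rceil,\\
\lambda=\lceil20\,\delta^{-2}g\log n_0\rceil,\qquad T=\frac{8g\lambda}{\delta},\qquad h=\frac{\lceil2\log_2k\rceil\,T}{\delta}.
\end{gather*}
The numbers $1/\delta$, $T$, $h$ and $\delta h$ are integers, and $g\le\lambda\le h$. Moreover, $(g+1)h=O(\delta^{-10}(\log k)^4\log n_0)$. If $C$ is large enough, then $k$ is large and
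\begin{equation}\label{eq:param}
\Delta\le ak,\qquad(g+1)h\le\delta k,\qquad e^{-\delta^2g/4}\le k^{-25},\qquad\frac{a+\delta}{1-\delta}\le a+2\delta.
\end{equation}
The first inequality holds because $1/(2+\eps)\le1/2-\eps/6$.

\section{Technical lemmas for fractional packing}\label{sec:technical}

We begin with the obstruction behind Haxell's theorem~\cite{Haxell01}. We include her argument because we need the structure of the set $Y$.

\begin{lem}\label{lem:domination}
Suppose a partitioned graph has nonempty parts and no independent transversal. Then there are a nonempty independent partial transversal $Y$ and a vertex set $X$ with $|X|\le|Y|$ such that every vertex in a part meeting $Y$ has a neighbor in $X\cup Y$.
\end{lem}
\begin{proof}
By discarding parts, assume that every proper subfamily of parts has an independent transversal. Fix a part $W$. Consider an independent transversal $M$ of the other parts and a sequence $x_1,\dots,x_r$ with $r\ge1$, and write $Y_j=N(x_j)\cap M$. We require that
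\begin{itemize}\itemsep0em
\item $x_j$ lies in $W$ or in a part meeting $Y_1\cup\dots\cup Y_{j-1}$,
\item $x_j$ has no neighbor in $\{x_1,\dots,x_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}$,
\item $Y_j\ne\varnothing$ for $j<r$.
\end{itemize}
The sets $Y_j$ are disjoint, so there are finitely many choices. Take one for which $(|Y_1|,\dots,|Y_r|,\infty)$ is lexicographically smallest.

Suppose $Y_r=\varnothing$. Then $x_r\notin W$, as otherwise $M\cup\{x_r\}$ is an independent transversal. So $x_r$ shares a part with some $y\in Y_j$, where $j<r$. Replace $y$ by $x_r$ in $M$, and truncate the sequence after $x_j$. Since $x_r$ is adjacent to none of $x_1,\dots,x_j$, this leaves $Y_1,\dots,Y_{j-1}$ unchanged and removes $y$ from $Y_j$, a contradiction.

Hence all $Y_j$ are nonempty. Let $X=\{x_1,\dots,x_r\}$ and $Y=\bigcup_jY_j$, so that $|X|\le|Y|$. A vertex in a part meeting $Y$ with no neighbor in $X\cup Y$ could be appended to the sequence, again contradicting minimality.
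\end{proof}

In the next lemma a set $P$ of vertices is \emph{special}, and the other vertices are \emph{ordinary}.

\begin{lem}\label{lem:special}
Let $0\le\beta\le1$, and let $x$ be a weighting of a partitioned graph such that
\begin{enumerate}\itemsep0em
\item[(i)] $x(P\cap V_i)\le\beta$ for every $i$,
\item[(ii)] $x(N(v))\le(1-\beta)/2$ for every ordinary vertex $v$,
\item[(iii)] $x(N(v))\le1-\beta$ for every special vertex $v$.
\end{enumerate}
Then there is a fractional packing with marginals $x$.
\end{lem}
\begin{proof}
We show that for every $w:V\to\mathbb Z_{\ge0}$ there is an independent partial transversal $M$ with
\begin{equation}\label{eq:weight}
w(M)\ge\langle w,x\rangle.
\end{equation}
This suffices. Indeed, the convex hull of the indicator vectors of independent partial transversals is a rational down-closed polytope, so~\eqref{eq:weight} implies that it contains $x$. As $x(V_i)=1$ for all $i$, only full transversals can occur in a convex combination equal to $x$.

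We use induction on $w(V)$. Call $v$ a \emph{top} vertex if $w(v)$ is positive and is the maximum of $w$ on the part of $v$. If some independent set of top vertices meets every part that has a top vertex, then it gives~\eqref{eq:weight}. This includes the case $w=0$. So assume that there is no such set.

For an independent partial transversal $Y$ of top vertices, let $A$ be the set of all top vertices in the parts meeting $Y$, and define
\begin{equation}\label{eq:d}
d=\one_{A\setminus N(Y)}+\sum_{y\in Y}\one_{N(y)}.
\end{equation}
We first find a nonempty $Y$ with $\langle d,x\rangle\le|Y|$.

\medskip
\noindent\textbf{Case 1: some part has top vertices, and all of them are special.}
Let $Y$ consist of one of them. By (i) and (iii), $\langle d,x\rangle\le\beta+(1-\beta)=1$.

\medskip
\noindent\textbf{Case 2: every part with a top vertex has an ordinary top vertex.}
Apply Lemma~\ref{lem:domination} to the subgraph induced by the ordinary top vertices, with its nonempty parts. We obtain sets $X$ and $Y$ of ordinary vertices such that $A\setminus N(Y)\subseteq P\cup N(X)$. By (i) and (ii),
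\[
\langle d,x\rangle\le\beta|Y|+\frac{1-\beta}2\bigl(|X|+|Y|\bigr)\le|Y|.
\]

In either case put $w'=\max(w-d,0)$. We have $d\ge1$ on $A$, and $d=1$ on $Y$ because $Y$ is independent. Since $w$ is integral, each $y\in Y$ has $w'(y)=w(y)-1$ and maximizes $w'$ on its part. In particular $w'(V)<w(V)$. By induction there is an independent partial transversal $M$ with
\[
w'(M)\ge\langle w',x\rangle\ge\langle w,x\rangle-|Y|.
\]
Delete from $M$ all vertices with $w'=0$. Then, as long as some $y\in Y\setminus M$ has no neighbor in $M$, insert $y$ and remove the other vertex of $M$ in its part, if there is one. Each insertion increases $|M\cap Y|$ and does not decrease $w'(M)$.

At the end, every $v\in M$ has $w'(v)>0$ or lies in $Y$, so $w(v)=w'(v)+d(v)$. Each $y\in Y$ either belongs to $M$, and is counted by the first term of~\eqref{eq:d}, or has a neighbor in $M$, which is counted by $\one_{N(y)}$. Thus $d(M)\ge|Y|$, and~\eqref{eq:weight} follows.
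\end{proof}

\begin{rem}\label{rem:haxell}
For $P=\varnothing$ and $\beta=0$ we recover the fractional theorem of~\cite{ABZ}. In particular, a graph with parts of size $g$ and maximum degree at most $g/2$ has an independent transversal. For special vertices there is little room to go further: a vertex $v$ with $x(N(v))=1$ may be adjacent to an entire part.
\end{rem}

A fractional packing could occasionally contain a large portion of one neighborhood. The next lemma prevents this without changing the marginals. The \emph{test sets} of a partitioned graph with special set $P$ are the neighborhoods $N(v)$, the parts $V_i$, and the sets $P\cap V_i$. A weighting $x$ is \emph{admissible} if
\begin{itemize}\itemsep0em
\item $x(P\cap V_i)\le3\delta$ for every $i$,
\item $x(N(v))\le\frac12-3\delta$ for every ordinary $v$,
\item $x(N(v))\le1-6\delta$ for every special $v$.
\end{itemize}

\begin{lem}\label{lem:windows}
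Let $H$ be a partitioned graph with parts of size $k$ and maximum degree at most $k$. Let $x$ be an admissible weighting whose values are multiples of $1/Q$, for an integer $Q$ with $g\le Q\le k^3$. Then there is a fractional packing $I$ with marginals $x$ such that always $|I\cap S|\le g$ for every test set $S$.
\end{lem}
\begin{proof}
Give each vertex $v$ exactly $Qx(v)$ tokens. Independently for each part, arrange its $Q$ tokens in a uniformly random order, with positions in $\mathbb Z_Q$. For $s\in\mathbb Z_Q$, let $gx_s(v)$ be the number of tokens of $v$ in positions $s+1,\dots,s+g$. Each $x_s$ is a weighting, and $x$ is exactly the average of the $x_s$.

For a test set $S$ and $s\in\mathbb Z_Q$, Lemma~\ref{lem:sampling} and~\eqref{eq:param} show that $x_s(S)>x(S)+\delta$ has probability at most $k^{-25}$. Each test set meets at most $k$ parts. Each part meets at most $k^2+2$ test sets, so it is involved in at most $k^6$ of these events. By Lemma~\ref{lem:LLL} we can fix orders for which none of them occurs.

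Now every $x_s$ satisfies the hypotheses of Lemma~\ref{lem:special} with $\beta=4\delta$. Choose $s$ uniformly at random, and then choose $I$ from a fractional packing with marginals $x_s$. The marginals of $I$ are $x$. Finally, $x_s\ge1/g$ on $I$ and $x_s(S)\le1$ for every test set $S$, so $|I\cap S|\le g$.
\end{proof}

\section{Hubs and pools}\label{sec:hubs}

Let $G$ be the partitioned graph of Theorem~\ref{thm:main}. In each part $V_i$ we choose a set $Z_i$ of $h$ \emph{hubs} and, for every $z\in Z_i$, a \emph{pool} $R_z\subseteq V_i\setminus Z_i$ of size $g$. The pools are to be pairwise disjoint. There is room for this by~\eqref{eq:param}. Write $Z=\bigcup_iZ_i$.

\begin{lem}\label{lem:hubs}
The hubs and pools can be chosen so that every vertex $v$ satisfies
\begin{align}
|N_G(v)\cap Z|&\le(a+\delta)h,\label{eq:hubdeg}\\
\prod_{i=1}^m\Bigl(\frac1h\sum_{z\in Z_i}e^{\theta|N_G(v)\cap R_z|}\Bigr)&\le k^8e^{\theta(a+\delta)g}.\label{eq:pools}
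\end{align}
\end{lem}
\begin{proof}
Choose them uniformly at random, independently in each part. By Lemma~\ref{lem:sampling} and $h\ge g$, inequality~\eqref{eq:hubdeg} fails with probability at most $k^{-25}$.

A uniformly random pool of $V_i$ is a uniformly random $g$-element subset of $V_i$. So by Lemma~\ref{lem:sampling}, the left side of~\eqref{eq:pools} has expectation at most $e^{(\theta+\theta^2)ag}\le e^{\theta(a+\delta)g}$. By Markov's inequality, \eqref{eq:pools} fails with probability at most $k^{-8}$.

Both events for $v$ depend only on the parts meeting $N_G(v)$. Each part is involved in at most $2k^2$ events, so Lemma~\ref{lem:LLL} applies.
\end{proof}

Fix such a choice, and let the special set $P$ be the union of the pools. Put $\hat v=\{v,z\}$ if $v\in R_z$, and $\hat v=\{v\}$ if $v\notin P$. Define a graph $H$ on the same vertex set, in which $u$ and $v$ are adjacent when $G$ has an edge between $\hat u$ and $\hat v$. Since $\hat v$ lies in the part of $v$, the graph $H$ is partitioned by the same parts. By construction,
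\begin{equation}\label{eq:expand}
\text{if $I$ is independent in $H$, then $\textstyle\bigcup_{v\in I}\hat v$ is independent in $G$.}
\end{equation}

For a fixed vertex $u$, the number of vertices $w$ such that $\hat w$ meets $N_G(u)$ is at most $\Delta+g|N_G(u)\cap Z|\le ak+gh\le(a+\delta)k$. Together with~\eqref{eq:hubdeg} and~\eqref{eq:param}, this gives
\begin{equation}\label{eq:H}
|N_H(v)|\le|\hat v|(a+\delta)k,\qquad|N_H(v)\cap Z|\le|\hat v|(a+\delta)h,\qquad|P\cap V_i|\le\delta k.
\end{equation}
In particular $H$ has maximum degree at most $k$. Note that a weighting $x$ of $H$ is admissible exactly when $x(P\cap V_i)\le3\delta$ for all $i$ and $x(N_H(v))\le|\hat v|(a+3\delta)$ for all $v$.

\section{Covering all vertices except the hubs}\label{sec:cover}

In this section, test sets and independent transversals refer to $H$. There are at most $3n_0$ test sets. We first cover almost all vertices outside $Z$ without using any hub.

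\begin{lem}\label{lem:bulk}
There are disjoint independent transversals of $H$, all avoiding $Z$, such that the set $U$ of uncovered vertices outside $Z$ satisfies $|S\cap U|\le\lambda$ for every test set $S$.
\end{lem}
\begin{proof}
Start with $U_0=V\setminus Z$. After $t$ transversals have been removed, the remaining set $U_t$ has exactly $u_t=k-h-t$ vertices in each part. For a test set $S$, put
\[
X_t(S)=|S\cap U_t|/u_t.
\]
Since $u_0\ge(1-\delta)k$, it follows from~\eqref{eq:H} and~\eqref{eq:param} that
\[
X_0(N_H(v))\le|\hat v|(a+2\delta)\qquad\text{and}\qquad X_0(P\cap V_i)\le2\delta.
\]

We stop if $u_t=\lambda$, or if $X_t(S)>X_0(S)+\delta$ for some test set $S$. Otherwise the weighting $\one_{U_t}/u_t$ is admissible. In that case we choose $I$ by Lemma~\ref{lem:windows} with $Q=u_t$, and set $U_{t+1}=U_t\setminus I$. After stopping, all $X_t(S)$ are kept constant.

Fix $S$, and consider a step that is carried out. We have
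\[
X_{t+1}(S)-X_t(S)=\frac{X_t(S)-|S\cap I|}{u_t-1}.
\]
Given the past, $|S\cap I|$ lies in $[0,g]$ and has expectation exactly $X_t(S)\le1$. Hence $X_t(S)$ is a martingale with increments of absolute value at most $g/\lambda$. The conditional variance of this step is at most $g/(u_t-1)^2$, and these bounds sum to at most $g\sum_{j\ge\lambda}j^{-2}\le2g/\lambda$. By Lemma~\ref{lem:freedman}, the probability that $X_t(S)$ ever exceeds $X_0(S)+\delta$ is at most
\[
\exp\bigl(-\delta^2\lambda/(6g)\bigr)\le n_0^{-3}.
\]

By the union bound, with positive probability this happens for no test set. The process then reaches $u_t=\lambda$ with $X_t(S)\le1$ for all $S$, as required.
\end{proof}

The remaining vertices are too few to support a fractional packing of their own. We cover them with transversals that consist mostly of hubs.

\begin{lem}\label{lem:coverdown}
There are disjoint independent transversals of $H$ that cover $V\setminus Z$ and together contain at most $\delta h$ hubs of each part.
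\end{lem}
\begin{proof}
Start with the transversals of Lemma~\ref{lem:bulk}, and let $U$ always denote the current set of uncovered vertices outside $Z$. We proceed in rounds. A round with parameter $\ell$, where $1\le\ell\le\lambda$, starts with $|S\cap U|\le\ell$ for every test set $S$. It adds $T$ transversals and achieves $|S\cap U|\le\lfloor\ell/2\rfloor$ for every test set $S$.

Starting from $\ell=\lambda$, we reach $U=\varnothing$ after at most $\lfloor\log_2\lambda\rfloor+1\le2\log_2k$ rounds. So at most $\delta h$ transversals are added in total. In particular, each part always has at least $h_0=(1-\delta)h$ unused hubs.

In each of the $T$ steps of a round, define a weighting $x$ as follows. Every vertex of $U$ gets weight $\delta/\ell$. In each part these weights sum to at most $\delta$, and the remaining weight is spread evenly over $h_0$ unused hubs. Then $x(P\cap V_i)\le\delta$, since hubs are not special. By~\eqref{eq:H} and~\eqref{eq:param},
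\[
x(N_H(v))\le\delta+|\hat v|\,\frac{a+\delta}{1-\delta}\le|\hat v|(a+3\delta).
\]
So $x$ is admissible. Its values are multiples of $1/Q$ for $Q=\ell h_0/\delta$, and $g\le Q\le k^3$. We choose the next transversal $I$ by Lemma~\ref{lem:windows}. It contains only unused vertices.

Fix a test set $S$. Call a step \emph{useful} if $|S\cap U|\le\ell/2$ before the step, or if $I$ meets $S\cap U$. When $|S\cap U|>\ell/2$, the variable $|I\cap S\cap U|$ has expectation at least $\delta/2$ and never exceeds $g$. Thus, given the past, each step is useful with probability at least $\delta/(2g)$. The number of useful steps in the round therefore dominates a binomial variable of mean $T\delta/(2g)=4\lambda$. By Chernoff's bound, it is less than $\lambda$ with probability at most $e^{-9\lambda/8}\le n_0^{-3}$.

If $|S\cap U|>\ell/2$ at the end of the round, then every useful step covered a vertex of $S\cap U$, so fewer than $\lambda$ steps were useful. By the union bound, the round succeeds for all test sets with positive probability. We fix a successful outcome and continue.
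\end{proof}

\section{Absorbing the remaining hubs}\label{sec:absorb}

Let $I_1,\dots,I_t$ be the transversals given by Lemma~\ref{lem:coverdown}. In each part $V_i$, the uncovered vertices form a set $Z_i'\subseteq Z_i$ of the same size $h'=k-t$, and $h'\ge(1-\delta)h$. We have no control over which hubs remain. Inequality~\eqref{eq:pools} was chosen so that this does not matter.

\begin{lem}\label{lem:align}
The sets $Z_i'$ can be enumerated as $z_{i,1},\dots,z_{i,h'}$ so that, for every $j$, the set $R^j=\bigcup_iR_{z_{i,j}}$ induces a subgraph of $G$ with maximum degree at most $g/2$.
\end{lem}
\begin{proof}
Choose the enumerations uniformly and independently. Fix a vertex $v$ and an index $j$, and put
\[
b_i=\frac1h\sum_{z\in Z_i}\bigl(e^{\theta|N_G(v)\cap R_z|}-1\bigr).
\]
The summands are nonnegative, so their average over $Z_i'$ is at most $b_i/(1-\delta)$. By Bernoulli's inequality, \eqref{eq:pools} and~\eqref{eq:param},
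\[
\E\,e^{\theta|N_G(v)\cap R^j|}\le\prod_i\Bigl(1+\frac{b_i}{1-\delta}\Bigr)\le\Bigl(\prod_i(1+b_i)\Bigr)^{1/(1-\delta)}\le k^9e^{\theta(a+2\delta)g}.
\]
As $a+2\delta=\frac12-4\delta$, Markov's inequality gives
\[
\Pr\bigl(|N_G(v)\cap R^j|>g/2\bigr)\le k^9e^{-2\delta^2g}\le k^{-8}.
\]
This event depends only on the parts meeting $N_G(v)$, and each part is involved in at most $k^3$ such events. Lemma~\ref{lem:LLL} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the enumerations of Lemma~\ref{lem:align}. By Remark~\ref{rem:haxell}, for each $j\in\{1,\dots,h'\}$ there is an independent transversal
\[
J_j=\{y_{1,j},\dots,y_{m,j}\}
\]
of $G$ with $y_{i,j}\in R_{z_{i,j}}$ for all $i$. The vertices $y_{i,j}$ are distinct because the pools are disjoint. None of them is a hub, so each lies in exactly one of $I_1,\dots,I_t$. In that transversal, replace $y_{i,j}$ by $z_{i,j}$. Let $I_1',\dots,I_t'$ be the sets obtained after all replacements.

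Each $I_s'$ is still a transversal. It is contained in $\bigcup_{v\in I_s}\hat v$, so by~\eqref{eq:expand} it is independent in $G$. Every previously uncovered hub has been inserted once, and the vertices removed are exactly those of $J_1,\dots,J_{h'}$. Hence $I_1',\dots,I_t',J_1,\dots,J_{h'}$ are $t+h'=k$ disjoint independent transversals of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\eps=C'\bigl((\log\Delta)^4\log n/\Delta\bigr)^{1/11}$ for a large absolute constant $C'$. If $\eps>1$, then $\schi(G)\le3\Delta-1\le(2+\eps)\Delta$ by Theorem~\ref{thm:known}. Otherwise let $k=\lceil(2+\eps)\Delta\rceil\le3\Delta$. After padding with isolated vertices, the graph has $mk<n+k\le4n$ vertices. Since $\log k=O(\log\Delta)$ and $\log(mk)=O(\log n)$, the hypotheses of Theorem~\ref{thm:main} hold if $C'$ is large enough. So $\schi(G)\le k\le2\Delta+\eps\Delta+1$.
\end{proof}

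\section{Concluding remarks and open problems}\label{sec:conc}

By Theorem~\ref{thm:main}, for each fixed $\eps>0$ and large $\Delta$, a graph with $\schi(G)>(2+\eps)\Delta$ must have at least $\exp(\Omega_\eps(\Delta/\log^4\Delta))$ vertices. Complementing the edges between different parts gives a statement about clique factors. Suppose that every vertex of an $m$-partite graph with parts of size $k$ misses at most $(\frac12-\eps)k$ vertices outside its own part. Then the graph has a $K_m$-factor, provided that $k$ is large and $m\le\exp(c_\eps k/\log^4k)$ for a suitable $c_\eps>0$.

The number of parts enters the proof only through the two union bounds in Section~\ref{sec:cover}. All other random choices are made independently in each part and are handled by the Local Lemma. That is not possible for the transversals themselves, because Lemma~\ref{lem:special} gives no information about correlations between distant parts. We ask:
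\begin{itemize}
\item Does the conclusion of Lemma~\ref{lem:coverdown} hold for arbitrarily many parts, with $h$ depending only on $k$ and $\eps$ and satisfying $g\le h\le\delta k/(g+1)$? For large $k$, Sections~\ref{sec:hubs} and~\ref{sec:absorb} would then give $\schi(G)\le(2+o(1))\Delta$ for all graphs.
\item Does the exact bound $\schi(G)\le2\Delta$ hold for large $\Delta$ when $n$ is polynomial in $\Delta$? Our argument uses spare room in every part, so subgraphs close to $K_{\Delta,\Delta}$ would need separate treatment.
\end{itemize}

\end{document}
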